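\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\msd}{\langle|\omega_n|^2\rangle_n}

\begin{document}
\title{The Diffusive Phase of Loop-Weighted Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop-weighted walk gives a walk on $\Z^d$ a factor $\lambda$ for each loop removed by loop erasure. Helmuth proved that it is diffusive once $d$ exceeds an unspecified function of $\lambda$, and asked how this function really behaves. This article determines the diffusive values of $\lambda$ in every dimension above an absolute constant. There is a single threshold $\lambda_c(d)=2d-4+O(1/d)$. Below it the walk is diffusive, at it the susceptibility has exponent $1/2$, and above it the walk collapses. The proof uses two coupled lace expansions, one for the loop erasure and one for the erased loops.
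\end{abstract}

\section{Introduction and Main Results}

Erase the loops of a nearest-neighbour walk $\omega$ on $\Z^d$ in the order in which they close, and let $n_L(\omega)$ count them. \emph{Loop-weighted walk}, or $\lambda$-LWW, was introduced in~\cite{H}. It gives $\omega$ the weight $\lambda^{n_L(\omega)}$, where $\lambda\ge0$. The cases $\lambda=0$ and $\lambda=1$ are self-avoiding walk and simple random walk, and for $\lambda>1$ the walk is attracted to its own past.

Write $c_n$ for the total weight of the $n$-step walks from the origin and $\langle\cdot\rangle_n$ for the corresponding expectation. The susceptibility is $\chi(z)=\sum_nc_nz^n$, and $z_c=z_c(\lambda)$ is its radius of convergence. Say that $\lambda$-LWW is \emph{mean field} on $\Z^d$ if there are $A_\lambda,D_\lambda>0$ such that, for all $\delta<1$,
\begin{equation}\label{eq:MF}
\chi(z)\sim\frac{A_\lambda z_c}{z_c-z},\qquad c_n=A_\lambda z_c^{-n}(1+O(n^{-\delta})),\qquad \msd=D_\lambda n(1+O(n^{-\delta})).
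\end{equation}
The main theorem of~\cite{H} states that for each $\lambda$ this is so in all sufficiently high dimensions. Let $d_0(\lambda)$ be the least dimension from which on it is so. Hara and Slade~\cite{HS92} proved $d_0(0)\le5$. The behaviour of $d_0(\lambda)$ is posed as a problem in~\cite[Remark~1.2]{H}, and we know of no later progress on it. The main result here gives the exact range of validity of~\eqref{eq:MF} in high dimensions.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_*$ such that for each $d\ge d_*$ there is a number
\[
\lambda_c=\lambda_c(d)=2d-4+O(1/d)
\]
with the following properties.
\begin{enumerate}
\item If $0\le\lambda<\lambda_c$, there are $A_\lambda,D_\lambda>0$ with
\[
\chi(z)\sim\frac{A_\lambda z_c}{z_c-z},\qquad c_n=A_\lambda z_c^{-n}(1+o(1/n)),\qquad \msd=D_\lambda n+O(1).
\]
Moreover $D_\lambda/(1-\lambda/\lambda_c)$ lies between two positive absolute constants.
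\item If $\lambda=\lambda_c$, then as $z\nearrow z_c$
\[
\chi(z)\asymp(z_c-z)^{-1/2},\qquad \sum_nc_n\msd z^n\asymp(z_c-z)^{-1},
\]
and $\liminf_n\msd/n=0$.
\item If $\lambda>\lambda_c$, then $\chi(z_c)<\infty$, $\chi(z_c)-\chi(z)\asymp(z_c-z)^{1/2}$, and $\msd=O((\log n)^4)$.
\end{enumerate}
In particular, each of the three statements in~\eqref{eq:MF} holds if and only if $\lambda<\lambda_c$.
\end{theorem}

The next corollary is immediate.

\begin{corollary}
Uniformly in $\lambda\geq0$, $d_0(\lambda)=\lambda/2+O(1)$. There is an absolute constant $C$ such that $d_0(\lambda)=\lfloor\lambda/2\rfloor+3$ whenever $\lambda\ge C$ and $\operatorname{dist}(\lambda,2\Z)\ge C/\lambda$.
\end{corollary}

The failure of diffusive behaviour for large $\lambda$ does not require high dimensions. Let $\mu_d\le2d-1$ be the connective constant of $\Z^d$.

\begin{theorem}\label{thm:alld}
For every $d\ge1$ and $\lambda>\mu_d$, $\liminf_n\msd/n=0$.
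\end{theorem}

\begin{remark}
The constant $d_*$ is not computed. It remains open whether Theorem~\ref{thm:main} extends to small dimensions, and whether the bound $(\log n)^4$ can be replaced by a constant. Only constant loop weights are considered here, whereas~\cite{H} also allows weights that depend on the loop.
\end{remark}

The rest of the introduction explains where the threshold comes from, defines the model, outlines the proof, and fixes notation.

\subsection{Motivation from Trees and Statistical Mechanics}

This subsection is not used in the proofs. On the $2d$-regular tree a step of $\lambda$-LWW has total weight $2d-1$ away from the root and weight $\lambda$ towards it, so the drift changes sign at $\lambda=2d-1$. The squares of $\Z^d$ turn out to shift this value by $-3$. A related transition is known for Markov chains. Biased random walk on a tree changes from recurrent to transient at the branching number~\cite{L}, which for the tree of self-avoiding walks is the connective constant~\cite{BH}.

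By~\cite[Appendix~A]{H}, $\lambda$-LWW represents a gas of disjoint cycles at negative activity. Repulsive gases at negative activity are predicted to have a singularity in the Yang--Lee class, with a square root in the density in high dimensions~\cite{PF}. Theorem~\ref{thm:main} can be read as saying that this singularity pre-empts the random walk singularity exactly when $\lambda>\lambda_c$.

\subsection{The Model and the Method}

\subsubsection{Model Definition}

Follow a walk $\omega$ with $|\omega|$ steps while maintaining a self-avoiding path. A step to a vertex off the path extends the path. A step to a vertex on the path cuts the path back to that vertex, and erases one loop. The final path is $\LE(\omega)$. With $0^0=1$, put
\[
w(\omega)=z^{|\omega|}\lambda^{n_L(\omega)},\qquad G(x)=\sum_{\omega\colon0\to x}w(\omega),\qquad\text{so that }\chi(z)=\sum_xG(x).
\]
Since $1\le c_n\le(2d\max\{1,\lambda\})^n$, we have $0<z_c\le1$. Since $n_L(\omega)\le|\omega|$, we have $(\lambda/\lambda')z_c(\lambda)\le z_c(\lambda')\le z_c(\lambda)$ for $0<\lambda<\lambda'$. Thus $\{(z,\lambda):\lambda>0,\ 0<z<z_c(\lambda)\}$ is open.

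\subsubsection{Aspects of Proof}

The starting point is Helmuth's observation that summing over the erased loops produces a repulsive self-avoiding walk. In~\cite{H} its interaction is bounded by chains of bubbles and shown to be close to a point mass in $\ell^1$. That approach requires $\lambda$ to be small compared with $d$. Here the chains are kept with all their constraints and treated as a second repulsive walk model, with its own susceptibility and its own lace expansion.
\begin{itemize}
\item Section~\ref{sec:chains} defines the two models. Their susceptibilities are $X=1+2dz\chi$ and $Y$, and at least one of these diverges at $z_c$. The two-point function of the second model bounds the interaction of both.
\item Sections~\ref{sec:lace} and~\ref{sec:conv} derive the two expansions and prove that they converge for all $\lambda\ge0$ and $z<z_c$.
\item Section~\ref{sec:diff} computes the derivatives of $1/X$ and $1/Y$ in every direction of the $(z,\lambda)$-plane, with errors that stay small when $Y$ is large.
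\item Section~\ref{sec:proofs} deduces that $1/X(z_c)-1/Y(z_c)$ is strictly increasing in $\lambda$. Its zero is $\lambda_c$, which is expanded in Appendix~\ref{sec:app}.
\end{itemize}

Several of the tools come from earlier work. The lace expansion is due to Brydges and Spencer~\cite{BS}, and we use the telescoping form of van der Hofstad and Holmes~\cite{HH}. The bootstrap follows the pattern of~\cite{S}, and the computation of $\lambda_c$ is in the spirit of~\cite{HS95}. If only loops of length two are kept, the recursion~\eqref{eq:rec} below is the monomer--dimer recursion of~\cite{HL,G}. The lace expansions for attracting self-avoiding walks in~\cite{U,HaH} assume weak attraction, and so do not reach a collapse transition.

\subsection{Notation and Conventions}

Let $\Omega=2d$, $D(x)=\Omega^{-1}\ind{x\sim0}$, $\delta(x)=\ind{x=0}$, and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$. Let $e_1$ be a neighbour of $0$, and let $\theta=z\,\partial/\partial z$. The letters $A,B$ denote finite subsets of $\Z^d$, and $A\cup x$ means $A\cup\{x\}$. Values at $z_c$ of series with non-negative coefficients are monotone limits.

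Constants $C$, and constants in error terms written in powers of $\Omega$, are absolute. Constants $C'$ may depend on $d$ and $\lambda$, as may those in $\asymp$ unless stated otherwise. Except in Sections~\ref{sec:chains}, \ref{sec:lace} and~\ref{sec:alld}, $d$ exceeds a large absolute constant.

For fixed $r,j\ge0$ and $d>4j$,
\begin{equation}\label{eq:RW}
\int_{[-\pi,\pi]^d}\frac{|\hat D(k)|^r}{(1-\hat D(k))^{j}}\frac{dk}{(2\pi)^d}\le C_{r,j}\,\Omega^{-r/2}.
\end{equation}
This standard bound (see~\cite[Appendix~A]{MS}) follows from Cauchy--Schwarz. Indeed $D^{*2r}(0)\le(2r)!\,\Omega^{-r}$, since the steps of a closed walk can be matched in opposite pairs. The integral of $(1-\hat D)^{-2j}$ is finite for $d>4j$, and is non-increasing in $d$ by Jensen's inequality.

\section{Two Repulsive Chain Models}\label{sec:chains}

\subsection{A Recursion from Loop Erasure}

For $x\notin A$ let $g_A(x)$ be the total weight of the closed walks at $x$ that avoid $A$, including the trivial walk. Set $g_A(x)=0$ for $x\in A$. Define
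\[
p_A(x)=zg_A(x),\qquad g=g_\emptyset(0),\qquad p=zg .
\]
The coefficients of the power series $p_A(x)$ are non-negative and decreasing in $A$. For a sequence $\eta=(\eta_0,\dots,\eta_n)$ write $\eta[0,i)=\{\eta_0,\dots,\eta_{i-1}\}$ and
\[
W_A(\eta)=\prod_{i=0}^np_{A\cup\eta[0,i)}(\eta_i).
\]
A subscript $\emptyset$ will be omitted.

Let $\eta$ be self-avoiding, and cut a walk with $\LE(\omega)=\eta$ at its last visits to $\eta_0,\eta_1,\dots$. The pieces are arbitrary closed walks at $\eta_i$ avoiding $\eta[0,i)$, and $n_L$ is additive over them. Hence
\begin{equation}\label{eq:LE}
z\sum_{\omega\text{ avoids }A,\ \LE(\omega)=\eta}w(\omega)=W_A(\eta).
\end{equation}

A \emph{cycle at $x$} is a self-avoiding walk $c=(c_0,\dots,c_\ell)$ with $c_0=x$, $\ell\ge1$ and $c_\ell\sim x$. Its length is $|c|=\ell+1$. It is \emph{short} if $|c|=2$ and \emph{long} otherwise, in which case $|c|\ge4$. The last step of a non-trivial closed walk always erases a loop. Removing this step and applying~\eqref{eq:LE} gives, for $x\notin A$, the two equivalent identities
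\begin{equation}\label{eq:rec}
g_A(x)=1+\lambda\sum_{c\text{ at }x}W_A(c),\qquad\quad
\frac1z=\frac1{p_A(x)}+\lambda\sum_{c\text{ at }x}W_{A\cup x}(c_1,\dots,c_\ell).
\end{equation}

\subsection{Path Chains and Cycle Chains}

\begin{definition}
A \emph{step} $s$ from $x$ has a set of vertices $V(s)$, a retained set $R(s)\subset V(s)$, an exit $e(s)$, a size $|s|=|V(s)|$, and weights $v_A(s)$. There are two types.
\begin{itemize}
\item A \emph{path step} is a neighbour $y$ of $x$. Here $V(s)=R(s)=\{y\}$, $e(s)=y$ and $v_A(s)=p_A(y)$.
\item A \emph{cycle step} is a cycle $c$ at $x$ together with an index $1\le i\le\ell$. Here $V(s)$ is the vertex set of $c$, $R(s)=c[0,i)$, $e(s)=c_i$ and $v_A(s)=\lambda W_A(c)$.
\end{itemize}
A \emph{chain} $\gamma=(s_1,\dots,s_n)$, $n\geq0$, is a sequence of steps of one type, each starting at the exit of the previous one. Put $\#\gamma=n$, $|\gamma|=\sum_j|s_j|$, $R(\gamma)=\bigcup_jR(s_j)$, and
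\[
v_A(\gamma)=\prod_{j=1}^nv_{A\cup R(s_1,\dots,s_{j-1})}(s_j).
\]
Let $e(\gamma)$ be the endpoint of $\gamma$, and if $n\ge1$ let $V^*(\gamma)=V(s_n)$.
\end{definition}

The displacement of a chain is at most $|\gamma|$. Both models are repulsive:
\begin{equation}\label{eq:rep}
v_A(\gamma\gamma')=v_A(\gamma)\,v_{A\cup R(\gamma)}(\gamma')\le v(\gamma)v(\gamma').
\end{equation}
Let $S(x)$ and $K(x)$ be the sums of $v(\gamma)$ over path chains and cycle chains from $0$ to $x$, respectively. Both are invariant under the lattice symmetries fixing $0$. Let $X=\sum_xS(x)$ and $Y=\sum_xK(x)$. In statements about both types, $(T,\tau)$ denotes either $(S,X)$ or $(K,Y)$. By~\eqref{eq:LE},
\begin{equation}\label{eq:SG}
S=\delta+z\Omega\,D*G,\qquad X=1+z\Omega\chi.
\end{equation}

Let $X_n$ be the weight of the path chains from $0$ with $n$ steps. By~\eqref{eq:rep} the sequence $X_n$ is submultiplicative, so it decays exponentially whenever $X<\infty$. After a translation, a cycle $c$ at $0$ is the same thing as a path chain from $0$ to $0$ with $|c|\ge2$ distinct vertices, and the weight of this chain is $W(c)$.

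Call $A$ \emph{admissible at $x$} if we are considering path chains, or if we are considering cycle chains and $x\notin A$. If $v(\gamma)>0$, then $R(\gamma)$ is admissible at $e(\gamma)$.

\subsection{The Role of Cycle Chains}

For a function $f(A,x)$ defined for $x\notin A$, let
\[
(Lf)(A,x)=\sum_{\text{cycle steps }s\text{ from }x}v_A(s)\,f(A\cup R(s),e(s)),
\]
where terms with $v_A(s)=0$ are omitted. The first lemma says that $L$ is the linearization of~\eqref{eq:rec}.

\begin{lemma}\label{lem:lin}
Let $0<z<z_c$ and $\partial=\alpha\theta+\beta\lambda\,\partial/\partial\lambda$, where $\alpha,\beta\in\mathbb R$ and $\beta=0$ if $\lambda=0$. Put $u(A,x)=\partial\log p_A(x)$, $u_0=\partial\log p$, and $f(A,x)=(\alpha+\beta)g_A(x)-\beta$. Then $Y<\infty$, $u$ is bounded, and
\begin{equation}\label{eq:lin}
u=f+Lu,\qquad u(A,x)=\sum_{\text{cycle chains }\gamma\text{ from }x}v_A(\gamma)f(A\cup R(\gamma),e(\gamma)).
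\end{equation}
When $\partial=\theta$ we have $0\le u\le u_0$ and $g\le Y\le u_0\le gY$.
\end{lemma}
\begin{proof}
The function $u$ is bounded because $|\partial p_A(x)|\le(|\alpha|+|\beta|)\theta p$ and $p_A(x)\ge z$. Differentiating the second identity in~\eqref{eq:rec} and multiplying by $p_A(x)$ gives $u=f+Lu$.

When $\partial=\theta$ we have $u\ge0$ and $1\le f\le g$, so iteration gives $u_0\ge\sum_n(L^n1)(\emptyset,0)=Y$. Therefore $Y<\infty$ and $\norm{L^n1}_\infty=(L^n1)(\emptyset,0)\to0$. For any $\partial$ it follows that $u=\sum_nL^nf$, which is~\eqref{eq:lin}. When $\partial=\theta$ this formula gives $u\le u_0\le gY$. Finally $g\le Y$ by~\eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:int}
For $0<z<z_c$ and a step $s$ of either type,
\[
0\le v_A(s)-v_{A\cup B}(s)\le v_A(s)\sum_{b\in B}\sum_{y\in V(s)}K(b-y).
\]
\end{lemma}
\begin{proof}
Fix $b$, and for $x\notin A$ let $U(A,x)=1-p_{A\cup b}(x)/p_A(x)\in[0,1]$. For $x\ne b$, subtract the second identity in~\eqref{eq:rec} for $A$ from that for $A\cup b$. Using $1-\prod_i(1-U_i)\le\sum_iU_i$ gives
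\[
\frac1{p_{A\cup b}(x)}-\frac1{p_A(x)}\le\lambda\sum_cW_{A\cup x}(c_1,\dots,c_\ell)\sum_{i=1}^\ell U(A\cup c[0,i),c_i).
\]
Multiplying by $p_{A\cup b}(x)\le p_A(x)$ shows that $U\le\ind{x=b}+LU$. As $L^n1\to0$, iteration gives $U(A,x)\le K(b-x)$. To finish, add the points of $B$ one at a time and apply this bound to each factor of $v_A(s)$.
\end{proof}

\begin{lemma}\label{lem:div}
$X(z_c)+Y(z_c)=\infty$.
\end{lemma}
\begin{proof}
Suppose that both are finite, and work at $z=z_c$. There is $\varepsilon>0$ with $\sum_nX_ne^{\varepsilon n}<\infty$, and hence $\sum_cW(c)e^{\varepsilon|c|}<\infty$. The function $h=\sum_nL^n1$ satisfies $1\le h\le Y$ and $h=1+Lh$. For small $t>0$ put $\tilde p_A(x)=p_A(x)e^{th(A,x)}$, and define $\tilde W$ from $\tilde p$. Uniformly in $A$ and $x\notin A$,
\[
p_A(x)\Big[\frac1{\tilde p_A(x)}+\lambda\sum_c\tilde W_{A\cup x}(c_1,\dots,c_\ell)\Big]=g_A(x)-th+tLh+O(t^2)=g_A(x)-t+O(t^2).
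\]
For small $t$ the bracket is thus at most $1/z'$, where $1/z'=1/z_c-t/(2p)$. Equivalently,
\[
z'\Big(1+\lambda\sum_c\tilde W_A(c)\Big)\le\tilde p_A(x).
\]
The iterates of the monotone map $p_A(x)\mapsto z(1+\lambda\sum_cW_A(c))$, started from zero, increase coefficientwise to the series $p_A(x)$. By induction their values at $z'$ are at most $\tilde p_A(x)$. Hence $X(z')\le\sum_nX_ne^{tYn}$, which is finite for $tY\le\varepsilon$. This contradicts $z'>z_c$.
\end{proof}

\section{A Lace Expansion}\label{sec:lace}

This section applies to chains of either type. For a non-empty chain $\gamma=\gamma's$ with last step $s$, define
\[
\Delta_A(\gamma)=v_A(\gamma')\big[v_{R(\gamma')}(s)-v_{A\cup R(\gamma')}(s)\big].
\]
This series has non-negative coefficients. By Lemma~\ref{lem:int},
\begin{equation}\label{eq:Delta}
\Delta_A(\gamma)\le v(\gamma)\sum_{a\in A}\sum_{y\in V^*(\gamma)}K(a-y).
\end{equation}
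Switching on the obstacle $A$ one step at a time gives
\begin{equation}\label{eq:tele}
v(\gamma)-v_A(\gamma)=\sum_{\gamma=\gamma_1\gamma_2,\ \gamma_1\ne\emptyset}\Delta_A(\gamma_1)\,v_{R(\gamma_1)}(\gamma_2).
\end{equation}

\begin{definition}
A \emph{diagram of order $N\geq0$} is a sequence $\Gamma=(\gamma_0,\dots,\gamma_N)$ of consecutive non-empty chains in which $\gamma_0$ is a single step from $0$. Its weight is
\[
\pi(\Gamma)=v(\gamma_0)\prod_{i=1}^N\Delta_{R(\gamma_{i-1})}(\gamma_i).
\]
The quantities $|\Gamma|$ and $e(\Gamma)$ refer to the concatenated chain.
\end{definition}

Split the first step from a non-empty chain $\gamma$ and apply~\eqref{eq:tele} repeatedly. This terminates, and gives
\begin{equation}\label{eq:lace0}
v(\gamma)=\sum_{N\ge0}(-1)^N\sum_{\gamma=\gamma_0\cdots\gamma_N\gamma'}\pi(\gamma_0,\dots,\gamma_N)\,v(\gamma').
\end{equation}
If $z<z_c$ and $\sum_\Gamma\pi(\Gamma)<\infty$, summing over $\gamma$ yields
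\begin{equation}\label{eq:lace}
T=\delta+J*T,\qquad J(x)=\sum_\Gamma(-1)^N\pi(\Gamma)\ind{e(\Gamma)=x}.
\end{equation}
Write $J=mD+\Pi$. Here $mD$ is the contribution of the order zero diagrams that are path steps or short cycle steps. In the two models $m$ equals
\begin{equation}\label{eq:m}
m_S=\Omega p,\qquad m_K=\lambda\Omega p^2(1-\kappa)=\frac\lambda\Omega m_S^2(1-\kappa),\qquad\text{where }\kappa=1-\frac{p_{\{0\}}(e_1)}p.
\end{equation}

\section{Convergence of the Lace Expansion}\label{sec:conv}

The two expansions are controlled by the single bootstrap function
\[
\Lambda(z)=\max\Big\{\Omega p,\ \lambda\Omega p^2,\ \sup_k(1-\hat D(k))|\hat S(k)|,\ \sup_k(1-\hat D(k))|\hat K(k)|\Big\}.
\]

\subsection{Diagrammatic Bounds}

In this subsection assume that $0<z<z_c$ and $\Lambda(z)\le4$. Define
\[
q(y)=\lambda\sum_{c\text{ long, at }0}W(c)|c|^6\ind{y\in c},\qquad E=D+q,\qquad\Phi_j=\big((\delta+E)*S*K\big)^{*j}.
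\]
The functions $\Phi_j$ increase with $j$, and only $j\le7$ will be used.

\begin{lemma}\label{lem:long}
$\norm q_1\le C\lambda p^2\le C/\Omega$, and $\lambda\sum_{|c|\ge6}W(c)|c|\le C/\Omega^2$. Also $g\le6$.
\end{lemma}
\begin{proof}
Let $r\in\{4,6\}$, and view a cycle of length $n\ge r$ as a closed path chain. Remove its first $r$ steps. The rest can be cut into eight possibly empty chains in at least $n^7/C$ ways. By~\eqref{eq:rep} and~\eqref{eq:RW},
\[
\sum_{|c|\ge r}W(c)|c|^7\le C(\Omega p)^r(D^{*r}*S^{*8})(0)\le C(\Omega p)^r\Omega^{-r/2}.
\]
Multiply by $\lambda$, and use $\Omega p\le4$ and $\lambda p^2\le4/\Omega$. The bound on $g$ then follows from~\eqref{eq:rec}.
\end{proof}

A short cycle step has weight at most $\lambda p^2\le4/\Omega$. So for $0\le r\le5$ and steps from $0$ of either type,
\begin{equation}\label{eq:step}
\sum_sv(s)|s|^r\ind{e(s)=y}\le CE(y),\qquad\sum_sv(s)|s|^r\ind{y\in V(s)}\le C(\delta+E)(y).
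\end{equation}
For path steps both sums are at most $4D(y)$.

\begin{lemma}\label{lem:Phi}
For $j\le7$ we have $\Phi_j\le\delta+CE*\Phi_j$, $\norm{\Phi_j}_\infty\le C$, and $\norm{E*\Phi_j}_\infty\le C/\Omega$. In particular $\Phi_j(x)\le C/\Omega$ for $x\ne0$.
\end{lemma}
\begin{proof}
Each of $f=\delta+E,\,S,\,K$ satisfies $\delta\le f\le\delta+CE*f$. For $S$ and $K$ this follows by removing the first step. The property is preserved by convolution, which proves the first claim. The second follows from~\eqref{eq:RW}, as $|\hat\Phi_j|\le C(1-\hat D)^{-2j}$. Finally,
\[
E*\Phi_j\le E+CE*E*\Phi_j\le E+CD*D*\Phi_j+Cq*E*\Phi_j,
\]
and each term is at most $C/\Omega$ by~\eqref{eq:RW} and Lemma~\ref{lem:long}.
\end{proof}

By Lemma~\ref{lem:int}, $\kappa\le K(e_1)\le C/\Omega$. Hence $\norm q_1\le Cm_K/\Omega$, and $\sum_sv(s)|s|^5\le Cm$ in both models. For chains from $0$ and $0\le r\le5$ define
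\[
H_r(y)=\sum_{\gamma\ne\emptyset}v(\gamma)|\gamma|^r\ind{y\in V^*(\gamma)}.
\]

\begin{lemma}\label{lem:H}
$H_r\le C\Phi_{r+1}$ for cycle chains, and $H_r\le CE*\Phi_{r+1}$ for path chains. In both cases, if $r+j\le6$ and $\{a\}$ is admissible at $0$, then $(H_r*\Phi_j)(a)\le C/\Omega$.
\end{lemma}
\begin{proof}
Expand $|\gamma|^r=(\sum_i|s_i|)^r$, which marks at most $r$ steps. Cut $\gamma$ on both sides of each marked step and before the last step, and use~\eqref{eq:rep}. The at most $r+1$ unmarked stretches each give a factor $T$. The marked steps and the last step are bounded by~\eqref{eq:step}, and in the path case the last step gives $4D$. This proves the bounds on $H_r$. The last claim follows from Lemma~\ref{lem:Phi}.
\end{proof}

\begin{proposition}\label{prop:pi}
In both models, for $N\ge1$,
\begin{equation}\label{eq:piN}
\sum_{\Gamma\text{ of order }N}\pi(\Gamma)|\Gamma|^4\le m(N+1)^4(C/\Omega)^N.
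\end{equation}
Consequently~\eqref{eq:lace} holds, and $\sum_x(1+|x|^2)|\Pi(x)|\le Cm/\Omega$.
\end{proposition}
\begin{proof}
Let $A$ be admissible at $x$. Since $K\le\Phi_1$, \eqref{eq:Delta} and Lemma~\ref{lem:H} give
\[
\sum_{\gamma\text{ from }x}\Delta_A(\gamma)|\gamma|^5\le\sum_{a\in A}(H_5*K)(a-x)\le C|A|/\Omega.
\]
Use $|\Gamma|\le(N+1)\prod_i|\gamma_i|$ and sum over $\gamma_N,\dots,\gamma_1$ in this order. The sum over $\gamma_i$ leaves a factor $C|\gamma_{i-1}|/\Omega$, which raises the power of $|\gamma_{i-1}|$ from four to five. The final sum over $\gamma_0$ is at most $Cm$. This proves~\eqref{eq:piN}. The only other contribution to $\Pi$ comes from long steps at order zero, and it is bounded using $\norm q_1\le Cm_K/\Omega$.
\end{proof}

\subsection{Completion of the Bootstrap}

\begin{proposition}\label{prop:boot}
For all $\lambda\ge0$ and $0\le z<z_c$ we have $\Lambda(z)\le3$. Thus all the bounds above hold, and
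\begin{equation}\label{eq:XY}
1/X=1-m_S+O(1/\Omega),\qquad1/Y=1-m_K+O(1/\Omega).
\end{equation}
\end{proposition}
\begin{proof}
The series $X$ and $Y$ converge on $[0,z_c)$, so $\Lambda$ is continuous there. Also $\Lambda(0)=2$. It therefore suffices to show that $\Lambda(z)\le4$ implies $\Lambda(z)\le3$.

Under this hypothesis $1/\tau=1-m-\hat\Pi(0)$, which is~\eqref{eq:XY}. As $\tau>0$, we get $m\le1+C/\Omega$. With~\eqref{eq:m} this bounds the first two entries of $\Lambda$.

Next, the average of $1-\cos(k\cdot x)$ over sign changes of the coordinates of $x$ is
\[
1-\prod_j\cos(k_jx_j)\le\sum_jx_j^2(1-\cos k_j).
\]
The average of the right side over permutations is $|x|^2(1-\hat D(k))$. So there is $\varepsilon=O(1/\Omega)$ with $|\hat\Pi(0)|\le\varepsilon$ and $|\hat\Pi(0)-\hat\Pi(k)|\le\varepsilon(1-\hat D(k))$. Since $1-\hat D\le2$,
\[
\frac1{\hat T(k)}\ge\max\{0,1-m-\varepsilon\}+(m-\varepsilon)(1-\hat D(k))\ge\frac{1+m-3\varepsilon}2(1-\hat D(k))\ge\frac{1-\hat D(k)}3.
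\]
This bounds the last two entries.
\end{proof}

\section{Derivatives of the Susceptibilities}\label{sec:diff}

Fix $0<z<z_c$, keep the notation of Lemma~\ref{lem:lin}, and put $\rho=|u_0|+|\beta|$. The two terms in $\partial$ may each change $\log p_A(x)$ at a rate of order $Y$. The next proposition shows that if they cancel for $A=\emptyset$, then they cancel for every $A$.

\begin{proposition}\label{prop:loc}
For $x\notin A$, $\ |u(A,x)-u_0|\le C\rho\sum_{a\in A}\Phi_3(a-x)$.
\end{proposition}
\begin{proof}
Let $M$ be the supremum of $|u(A,x)-u_0|/|A|$ over $A\ne\emptyset$ and $x\notin A$. It is finite because $u$ is bounded. By~\eqref{eq:lin} and~\eqref{eq:tele}, with sums over cycle chains from $x$,
\[
u_0-u(A,x)=\sum_\gamma v_A(\gamma)\big[f(R(\gamma),e(\gamma))-f(A\cup R(\gamma),e(\gamma))\big]+\sum_{\gamma\ne\emptyset}\Delta_A(\gamma)\,u(R(\gamma),e(\gamma)).
\]
By Lemma~\ref{lem:int} the first sum is at most $|\alpha+\beta|\,g\sum_a(K*K)(a-x)$ in absolute value. In the second sum $|u(R(\gamma),e(\gamma))|\le(|u_0|+M)|\gamma|$, so by~\eqref{eq:Delta} it is at most $(|u_0|+M)\sum_a(H_1*K)(a-x)$.

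The equation $u=f+Lu$ at $(\emptyset,0)$ reads $(\alpha+\beta)g=u_0+\beta-(Lu)(\emptyset,0)$. Hence $|\alpha+\beta|\le C(\rho+M)$. Combining these bounds with Lemma~\ref{lem:H},
\[
|u(A,x)-u_0|\le C(\rho+M)\sum_{a\in A}\Phi_3(a-x).
\]
Each term of the last sum is at most $C/\Omega$. So $M\le C(\rho+M)/\Omega$, and therefore $M\le\rho$.
\end{proof}

\begin{proposition}\label{prop:diff}
\begin{equation}\label{eq:diff}
-\partial(1/X)=m_S\big(u_0+O(\rho/\Omega)\big),\qquad-\partial(1/Y)=m_K\big(2u_0+\beta+O(\rho/\Omega)\big).
\end{equation}
In particular, with absolute constants,
\begin{equation}\label{eq:dz}
-\theta(1/X)\asymp m_SY,\qquad-\theta(1/Y)\asymp m_KY.
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi$ be either $\#\gamma$ or $|\gamma|$. By~\eqref{eq:rep}, $\sum_\gamma v(\gamma)\varphi(\gamma)\le Cm\tau^2<\infty$. Multiply~\eqref{eq:lace0} by the additive quantity $\varphi(\gamma)$, sum over $\gamma$, and use $1-\hat J(0)=1/\tau$. This gives
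\[
\sum_\gamma v(\gamma)\varphi(\gamma)=\tau^2\sum_\Gamma(-1)^N\pi(\Gamma)\varphi(\Gamma).
\]
By Proposition~\ref{prop:pi} the right side is $2m\tau^2(1+O(1/\Omega))$ when $\varphi=|\gamma|$ for cycle chains. In all other cases it is $m\tau^2(1+O(1/\Omega))$.

The weight $v(\gamma)$ is a product of $|\gamma|$ factors $p_A(y)$, times $\lambda^{\#\gamma}$ for a cycle chain. If each $u(A,y)$ in $\partial\log v(\gamma)$ is replaced by $u_0$, the preceding paragraph gives the main terms of $\partial\tau/\tau^2$ in~\eqref{eq:diff}.

By Proposition~\ref{prop:loc}, the error in $\partial\tau$ is at most $C\rho\sum_\gamma v(\gamma)\sum_{(a,y)}\Phi_3(a-y)$. Here $y\in V(s_j)$ for some $j$, and either $a\in R(s_i)$ with $i<j$, or $a\in V(s_j)\setminus\{y\}$. For pairs of the first kind, cut $\gamma$ before $s_i$, after $s_i$, and after $s_j$. By~\eqref{eq:rep} they contribute to the double sum at most
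\[
\tau^2\sum_sv(s)|s|\sup_{\{a\}\text{ admissible at }0}(H_0*\Phi_3)(a)\le Cm\tau^2/\Omega.
\]
Pairs of the second kind contribute at most $\tau^2\sum_sv(s)|s|^2\,C/\Omega\le Cm\tau^2/\Omega$. This proves~\eqref{eq:diff}. When $\partial=\theta$ we have $Y\le u_0\le6Y$, which gives~\eqref{eq:dz}.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Existence and Uniqueness of the Threshold}

For $\lambda>0$ let $\psi(\lambda)=1/X(z_c(\lambda))-1/Y(z_c(\lambda))$. By Lemma~\ref{lem:div} at least one of the two terms vanishes.

\begin{proposition}\label{prop:thr}
The function $\psi$ is continuous and strictly increasing, and has a zero $\lambda_c=\Omega+O(1)$. Hence, at $z_c$:
\[
X=\infty>Y\ \text{ if }\lambda<\lambda_c,\qquad X=Y=\infty\ \text{ if }\lambda=\lambda_c,\qquad X<\infty=Y\ \text{ if }\lambda>\lambda_c.
\]
For $0\le\lambda<\lambda_c$ we have $1/Y(z_c)\asymp1-\lambda/\lambda_c$, with absolute constants.
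\end{proposition}
\begin{proof}
Fix $t\ge10$. By Lemma~\ref{lem:div} there is a unique $z_t(\lambda)<z_c(\lambda)$ at which $X+Y=t$. It is smooth in $\lambda$ by the implicit function theorem, and $z_t\nearrow z_c$ as $t\to\infty$. Let $\psi_t(\lambda)$ be the value of $1/X-1/Y$ at $z_t(\lambda)$, so that $\psi_t\to\psi$ pointwise.

Let $\partial$ be the derivative with respect to $\log\lambda$ along this curve, so $\beta=1$. Put
\[
a_X=-\partial(1/X)/m_S,\qquad a_Y=-\partial(1/Y)/m_K.
\]
Since $\partial X=-\partial Y$, we have $a_Xa_Y\le0$. If $|u_0|\ge1$, then by~\eqref{eq:diff} both $a_X$ and $a_Y$ would be non-zero with the sign of $u_0$. So $|u_0|<1$, and~\eqref{eq:diff} gives $a_Y-2a_X=1+O(1/\Omega)$. It follows that $a_X\le0\le a_Y$ and $\frac14\le|a_X|+a_Y\le2$.

As $t\ge10$, \eqref{eq:XY} shows that $\max\{m_S,m_K\}\ge\frac12$. By~\eqref{eq:m}, then, $\min\{m_S,m_K\}\ge\frac18\min\{\lambda/\Omega,\Omega/\lambda\}$. Since $\lambda\psi_t'=m_S|a_X|+m_Ka_Y$,
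\begin{equation}\label{eq:psi}
\tfrac1{32}\min\{\lambda/\Omega,\Omega/\lambda\}\le\lambda\psi_t'(\lambda)\le8.
\end{equation}
Integrating and letting $t\to\infty$ shows that $\psi$ is continuous and strictly increasing.

If $\psi(\lambda)\ge0$ then $Y(z_c)=\infty$. By~\eqref{eq:XY}, $m_K=1+O(1/\Omega)$ and $m_S\le1+O(1/\Omega)$ at $z_c$, so~\eqref{eq:m} gives $\lambda\ge\Omega-C$. In the same way $\psi(\lambda)\le0$ implies $\lambda\le\Omega+C$. Thus the zero exists and equals $\Omega+O(1)$.

For $0<\lambda<\lambda_c$ we have $1/Y(z_c)=\psi(\lambda_c)-\psi(\lambda)\le1$, and the last claim follows by integrating~\eqref{eq:psi}. For $\lambda=0$ we have $Y=1$.
\end{proof}

The sharper formula for $\lambda_c$ is proved in Appendix~\ref{sec:app}. The next two subsections use the path model quantity $\sigma(z)=\sum_x|x|^2J(x)=m_S(1+O(1/\Omega))$. Taking second moments in~\eqref{eq:SG} and~\eqref{eq:lace} gives
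\begin{equation}\label{eq:second}
z\Omega\sum_nc_n(1+\msd)z^n=\sum_x|x|^2S(x)=\sigma(z)X(z)^2.
\end{equation}

\subsection{Growth Rate and Diffusive Scaling for $\lambda<\lambda_c$}

In this subsection $X(z_c)=\infty$ and $Y(z_c)<\infty$.

\begin{lemma}\label{lem:reg}
For path diagrams, $\sum_\Gamma|\Gamma|^2\,\theta^2\pi(\Gamma)<\infty$ at $z=z_c$.
\end{lemma}
\begin{proof}
It suffices to find a bound that is uniform in $z\in[z_c/2,z_c)$. Take $\partial=\theta$, so that $\norm u_\infty\le6Y(z_c)$. Differentiating $u=g_A+Lu$ gives $\theta^ku=f_k+L\theta^ku$ for $k=1,2$. Here $\norm{f_k}_\infty$ is bounded by a polynomial in $g$, in $\sum_sv(s)|s|^2\le C$, and in the norms $\norm{\theta^iu}_\infty$ with $i<k$. For fixed $z<z_c$ the function $\theta^ku$ is bounded, so $\norm{\theta^ku}_\infty\le Y\norm{f_k}_\infty$. Inductively $\norm{\theta^ku}_\infty\le C'$, and hence $\theta^3p\le C'$.

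Let $Q(x)$ be the result of applying $\theta^2$ to $z\sum w(\omega)$, where the sum is over closed walks at $0$ that visit $x$. A walk visits at most $|\omega|+1$ vertices, so $\norm Q_1\le\theta^3p\le C'$. The difference $g_B(y)-g_{A\cup B}(y)$ counts closed walks at $y$ that avoid $B$ and visit $A$, and $p_B(y)\ge z$ when $y\notin B$. So for $k=1,2$,
\[
\theta^kp_B(y)\le C'p_B(y),\qquad\theta^k\big[p_B(y)-p_{A\cup B}(y)\big]\le C'p_B(y)\sum_{a\in A}Q(a-y).
\]

The weight $\pi(\Gamma)$ is a product of $N$ differences of this form and at most $|\Gamma|$ factors $p_B(y)$. Apply the Leibniz rule and repeat the proof of~\eqref{eq:piN}. A derivative on the factors $p_B(y)$ costs $C'|\Gamma|$. A differentiated difference replaces one factor $C/\Omega$ by $C'\norm{H_5*Q}_\infty\le C'$, and this happens at most twice. The diagrams of order $N$ thus contribute at most $C'(N+1)^6(C/\Omega)^{N-2}$, which is summable.
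\end{proof}

Put $\zeta=z/z_c$, and let $\mathcal W$ be the algebra of series $\sum_na_n\zeta^n$ with $\sum_n(1+n)|a_n|<\infty$. Let $F=1-\hat J(0)$, so that $FX=1$ for $|\zeta|<1$. By Lemma~\ref{lem:reg}, $\sigma\in\mathcal W$, and the coefficients of $F$ have a finite second absolute moment. As $F$ vanishes at $\zeta=1$, we can write $F=(1-\zeta)F_1(\zeta)$ with $F_1\in\mathcal W$. By~\eqref{eq:dz}, with absolute constants,
\begin{equation}\label{eq:F1}
F_1(1)=-\theta F(z_c)\asymp m_S(z_c)Y(z_c)>0.
\end{equation}

\begin{lemma}
$F_1$ has no zero in the closed unit disc.
\end{lemma}
\begin{proof}
If $\lambda=0$, each $\pi(\Gamma)$ is a multiple of $\zeta^{|\Gamma|}$. Then~\eqref{eq:piN} gives $|F_1-m_S(z_c)|\le Cm_S(z_c)/\Omega$ on the disc.

Let $\lambda>0$. Since $FX=1$ and $F$ is continuous on the closed disc, it suffices to show that $X$ is bounded along the radius to each $\zeta_0\ne1$ with $|\zeta_0|=1$. Each $p_A(y)$ is odd in $z$, so $X(-z)=\hat S(\pi,\dots,\pi)$. This is bounded by Proposition~\ref{prop:boot}, which settles $\zeta_0=-1$.

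Now let $\zeta_0^2\ne1$ and $z=r\zeta_0z_c$ with $\frac12\le r<1$. If $y$ and one of its neighbours lie outside $A$, then $g_A(y)-1-\lambda z^2$ has non-negative coefficients. Hence
\[
|g_A(y;z)|\le g_A(y;|z|)-\big(1+\lambda|z|^2-|1+\lambda z^2|\big)\le(1-\varepsilon)g_A(y;z_c).
\]
Here $\varepsilon>0$ is independent of $r$, $A$ and $y$, because $g\le6$. This bound applies to all but the last step of a path chain of non-zero weight. Therefore
\[
|X(z)|\le1+\sum_{n\ge1}(1-\varepsilon)^{n-1}X_n(z_c).
\]
Since $\theta\log p_A(y)\le6Y(z_c)$, we have $X_n(z_c)\le(z_c/z')^{6Y(z_c)n}X(z')$ for every $0<z'<z_c$. Taking $z'$ close to $z_c$ shows that the series converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Wiener's lemma~\cite[Chapter~18]{R} says that if a power series has absolutely summable coefficients and no zero in the closed unit disc, then its reciprocal has absolutely summable coefficients. Together with $(1/F_1)'=-F_1'/F_1^2$, this gives $1/F_1\in\mathcal W$. Write $1/F_1=\sum_ka_k\zeta^k$ and $\sigma/F_1^2=\sum_ka_k'\zeta^k\in\mathcal W$. Comparing coefficients of $\zeta^{n+1}$ in~\eqref{eq:SG} and~\eqref{eq:second},
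\begin{align*}
\Omega z_c^{n+1}c_n&=\sum_{k\le n+1}a_k=\frac1{F_1(1)}+o(1/n),\\
\Omega z_c^{n+1}c_n(1+\msd)&=\sum_{k\le n+1}(n+2-k)a_k'=\frac{n\,\sigma(z_c)}{F_1(1)^2}+O(1).
\end{align*}
The three asymptotic formulas follow, with $A_\lambda=(\Omega z_cF_1(1))^{-1}$ and $D_\lambda=\sigma(z_c)/F_1(1)$. By~\eqref{eq:F1} and Proposition~\ref{prop:thr}, $D_\lambda\asymp1/Y(z_c)\asymp1-\lambda/\lambda_c$ with absolute constants.
\end{proof}

\subsection{The Cases $\lambda=\lambda_c$ and $\lambda>\lambda_c$}

Now $Y(z_c)=\infty$. Near $z_c$, \eqref{eq:dz} gives $-\theta(Y^{-2})\asymp1$. Integrating this, and then the first relation in~\eqref{eq:dz}, yields
\begin{equation}\label{eq:sqrt}
Y(z)\asymp(z_c-z)^{-1/2},\qquad\frac1{X(z)}-\frac1{X(z_c)}\asymp(z_c-z)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Here $X(z_c)=\infty$, so $\chi\asymp X\asymp(z_c-z)^{-1/2}$. By~\eqref{eq:second}, $\sum_nc_n\msd z^n\asymp(z_c-z)^{-1}$. On the other hand, $\sum_nnc_nz^n\asymp X^2Y\asymp(z_c-z)^{-3/2}$ by~\eqref{eq:dz}. Hence $\liminf_n\msd/n=0$.
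\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Here $X(z_c)<\infty$, and the claims about $\chi$ follow from~\eqref{eq:SG} and~\eqref{eq:sqrt}. Since $X_n(z_c)$ decays exponentially,
\begin{equation}\label{eq:tail}
c_nz_c^n\,\langle\ind{|\omega_n|>r}\rangle_n\le\sum_{|x|>r}G(x)\Big|_{z=z_c}\le C'e^{-r/C'}.
\end{equation}
It remains to bound $c_nz_c^n$ from below. Write $g=\sum_nb_n\zeta^n$. Concatenation of closed walks gives $b_{n+k}\ge b_nb_k$. Also $b_2>0$, and $b_n=0$ for odd $n$. By Lemma~\ref{lem:lin} and~\eqref{eq:sqrt},
\[
\sum_nnb_n\zeta^n=g\,(\theta\log p-1)\asymp(1-\zeta)^{-1/2}.
\]
Take $\zeta=e^{-1/N}$. The upper bound gives $\sum_{n\le N}nb_n\le C'\sqrt N$ for all $N$. So for a small fixed $\varepsilon>0$, the terms with $n\notin[\varepsilon N,N/\varepsilon]$ account for at most half of the lower bound. After rescaling $N$, it follows that for every large $N$ there is $n\in[\varepsilon^2N,N]$ with $b_n\ge N^{-3/2}/C'$.

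Subtracting such integers greedily writes any even $n$ as a sum of $O(\log n)$ of them and a bounded even remainder. Hence $b_n\ge e^{-C'(\log n)^2}$ for even $n\geq2$. As $c_nz_c^n\ge\max\{b_n,z_cb_{n-1}\}$, the same type of bound holds for $c_nz_c^n$ for all $n\ge2$. Now take $r$ to be a large multiple of $(\log n)^2$ in~\eqref{eq:tail}, and use $|\omega_n|\le n$. This gives $\msd\le r^2+1$ for large $n$.
\end{proof}

\subsection{Large $\lambda$ in Any Dimension}\label{sec:alld}

\begin{proof}[Proof of Theorem~\ref{thm:alld}]
Only Section~\ref{sec:chains} is used. Let $0<z<z_c$. An $n$-step self-avoiding walk $\eta$ from $0$ determines a chain of short cycle steps $(\eta_j,\eta_{j+1})$, of weight
\[
\lambda^n\prod_{j=0}^{n-1}p_{\eta[0,j)}(\eta_j)\,p_{\eta[0,j+1)}(\eta_{j+1})\ge\lambda^nW(\eta)^2/p^2.
\]
Hence $\sum_{|\eta|=n}W(\eta)^2\le p^2Y\lambda^{-n}$. Fix $r<1$ with $r^2>\mu_d/\lambda$. By Cauchy--Schwarz,
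\begin{equation}\label{eq:CS}
\sum_{|\eta|=n}W(\eta)\le C'p\sqrt Y\,r^n.
\end{equation}
Since $p\le g\le Y$, this gives $X\le C'Y^{3/2}$. So $Y\to\infty$ as $z\nearrow z_c$, by Lemma~\ref{lem:div}.

Let $\mathbb P_z$ give a walk $\omega$ from $0$ the probability $w(\omega)/\chi(z)$. Since $p\le z\chi$, \eqref{eq:LE} and~\eqref{eq:CS} give $\mathbb P_z(|\LE(\omega)|=n)\le C'\sqrt Yr^n$. The mean square displacement under $\mathbb P_z$ is therefore at most $C'(1+\log Y)^2$. On the other hand, every $W(\eta)$ contains the factor $p$, so
\[
1+\mathbb E_z|\omega|=\theta\log\sum_\eta W(\eta)\ge\theta\log p\ge Y.
\]
As $Y\to\infty$, these two bounds are incompatible with $\liminf_n\msd/n>0$.
\end{proof}

\appendix
\section{Expansion of the Threshold}\label{sec:app}

This appendix proves $\lambda_c=\Omega-4+O(1/\Omega)$, which completes the proof of Theorem~\ref{thm:main}. Let $\lambda=\lambda_c$, and take $z$ so close to $z_c$ that $X,Y\ge\Omega^2$. Then $m_S$, $m_K$ and $\lambda/\Omega$ are all $1+O(1/\Omega)$. Write $\approx$ for equality up to $O(\Omega^{-2})$, and let $P_N$ be the total weight of the diagrams of order $N$. By~\eqref{eq:lace} and~\eqref{eq:piN}, in both models
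\begin{equation}\label{eq:P}
P_0-P_1\approx1.
\end{equation}

\begin{lemma}\label{lem:Xi}
$\Xi:=\sum_{y\ne0}(D*E)(y)\Phi_2(y)\approx0$.
\end{lemma}
\begin{proof}
The part containing $D*q$ is at most $\norm q_1C/\Omega$. For the part containing $D*D$, Lemma~\ref{lem:Phi} gives $\Phi_2\le CE+CE*E*\Phi_2$ away from $0$. Since $D^{*3}(0)=0$, we have $(D*D*E)(0)\le\norm q_1/\Omega$. Finally, by~\eqref{eq:RW},
\[
(D*D*E*E*\Phi_2)(0)\le(D^{*4}*\Phi_2)(0)+2\norm q_1\norm{E*\Phi_2}_\infty\approx0.\qedhere
\]
\end{proof}

\paragraph{Path chains.}
Here $P_0=m_S$ and $P_1=m_S\sum_\gamma\Delta_{\{0\}}(\gamma)$, where $\gamma$ starts at $0$.
\begin{itemize}
\item Chains with one step contribute $m_S\kappa\approx\kappa$ to the sum.
\item Chains with two steps that return to $0$ contribute $\Omega p^2(1-\kappa)^2\approx1/\Omega$.
\item Every other contributing chain has its second exit at some $y\ne0$. By~\eqref{eq:Delta} these chains contribute at most $C\sum_{y\ne0}(D*D)(y)(S*K)(y)\le C\Xi$.
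\end{itemize}
So~\eqref{eq:P} gives
\begin{equation}\label{eq:mS}
m_S\approx1+\kappa+1/\Omega.
\end{equation}

\paragraph{Cycle chains.}
There are $\Omega(\Omega-2)$ cycles of length four at $0$, each with three exits. By Lemmas~\ref{lem:int} and~\ref{lem:Phi} each has $W(c)=p^4(1+O(1/\Omega))$. Longer cycles are negligible by Lemma~\ref{lem:long}. Hence $P_0\approx m_K+3/\Omega$.

Diagrams of order one in which $\gamma_0$ is long contribute $O(\Omega^{-2})$, by the proof of~\eqref{eq:piN}. Thus $P_1/m_K$ equals, up to $O(\Omega^{-2})$, the average over $x\sim0$ of $\sum_{\gamma\text{ from }x}\Delta_{\{0\}}(\gamma)$. The contributions to this average are as follows.
\begin{itemize}
\item The single short step $(x,0)$ contributes $m_K/\Omega\approx1/\Omega$.
\item A single short step $(x,y)$ with $y\ne0$ has
\[
\Delta_{\{0\}}=\kappa\lambda p\,p_{\{x\}}(y)+\lambda p_{\{0\}}(x)\big[p_{\{x\}}(y)-p_{\{0,x\}}(y)\big].
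\]
The first terms sum to $\kappa m_K(1-1/\Omega)\approx\kappa$. The second term is at most $\lambda p^2K(y)$, so these contribute at most $C\Xi$.
\item Single long steps contribute at most $(D*q*K)(0)\le\norm q_1\norm{D*K}_\infty\approx0$.
\item If a contributing chain has at least two steps, its first step avoids $0$ and so exits at some $y\ne0$. The remaining steps give at most $(H_0*K)(y)\le C\Phi_2(y)$. The total is at most $C\Xi$.
\end{itemize}
So $P_1\approx\kappa+1/\Omega$, and~\eqref{eq:P} gives $m_K\approx1+\kappa-2/\Omega$. Combining this with~\eqref{eq:m} and~\eqref{eq:mS}, the quantity $\kappa=O(1/\Omega)$ cancels:
\[
\frac{\lambda_c}\Omega=\frac{m_K}{m_S^2(1-\kappa)}\approx\frac{1+\kappa-2/\Omega}{1+\kappa+2/\Omega}\approx1-\frac4\Omega.
\]

\end{document}
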